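\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\theoremstyle{definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\MC}{\mathcal M}
\newcommand{\FC}{\mathcal F}
\newcommand{\HC}{\mathcal H}
\newcommand{\AC}{\mathcal A}
\newcommand{\OC}{\mathcal O}
\newcommand{\RG}{R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

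\title{Non-abelian Lubin--Tate theory and Tate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dat proved that the equivariant cohomology complex of the Lubin--Tate and
Drinfeld towers realizes the local Langlands correspondence, monodromy included,
for the elliptic representations of $GL_d$. Given Boyer's description of the
cohomology groups, the difficulty is to show that the monodromy of the complex
has maximal order. Dat deduced this from the nearby cycles of Shimura varieties.
We give a short local argument instead. Ratios of coordinates map Drinfeld's
symmetric space to a power of a Tate curve, and the Shalika functional of a Speh
representation detects the monodromy of this curve in the complex. The
weight-monodromy theorem for varieties uniformized by Drinfeld's coverings then
follows as in Dat's work.
\end{abstract}

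\tableofcontents

\section{Introduction}

\subsection{Some history}

Let $K$ be a non-archimedean local field of any characteristic, with uniformizer
$\varpi$ and residue field of order $q$ and characteristic $p$. Let
$W_K\supset I_K$ be its Weil and inertia groups. Put $G=GL_d(K)$, and let $D$ be
the central division algebra of invariant $1/d$ over $K$. Representations have
coefficients in $E=\overline{\mathbb Q}_l$, with $l\neq p$, and a square root of
$q$ is fixed in $E$.

The group $G\times D^\times\times W_K$ acts on two towers of analytic spaces of
dimension $d-1$, those of Lubin--Tate and of Drinfeld. Carayol \cite{Ca}
predicted that the supercuspidal part of their cohomology realizes the Langlands
correspondence $\sigma$ and the Jacquet--Langlands correspondence $JL$. This was
proved by Boyer, Harris, Harris--Taylor and Hausberger; see \cite{HT} and the
references in \cite{D2}. The two towers have the same cohomology, by work of
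Faltings, Fargues, Genestier and V.~Lafforgue \cite{Fa,FGL}. Schneider and
Stuhler \cite{SS1} computed the cohomology of the base of the Drinfeld tower,
and Boyer \cite{Bo1,Bo2} that of the whole Lubin--Tate tower.

No monodromy is visible on these groups. Dat discovered that it is carried by
the cohomology \emph{complex} $\RG_c$. He treated the base of the Drinfeld tower
in \cite{D1}, using its semistable model, and the two towers in \cite{D2}.

\subsection{The present article}

An irreducible smooth representation $\pi$ of $G$ is \emph{elliptic} if it has
the same cuspidal support as $JL(\rho)$ for some irreducible representation
$\rho$ of $D^\times$. Then $\rho$ is unique, and we put $LJ(\pi)=\rho$. For the
other $\pi$ we put $LJ(\pi)=0$. Our purpose is a simpler proof of the main
theorem of \cite{D2}.

\begin{theointro}[Dat]\label{A}
For either tower and every irreducible smooth representation $\pi$ of $G$, there
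is an isomorphism of representations of $D^\times\times W_K$
\[
\bigoplus_{n\in\Z}\Hom_{D^b(G)}(\RG_c,\pi[n])\;\simeq\;
LJ(\pi)\otimes\sigma(\pi)\,|\cdot|^{\frac{d-1}2}.
\]
\end{theointro}

We take two theorems about the towers from the literature. Both are also inputs
of \cite{D2}. They are the comparison of the towers (\ref{faltings}) and Boyer's
list of cohomology groups (\ref{boyer}), whose own proof is global. They leave
the monodromy undetermined: the direct sum of the shifted cohomology groups
satisfies both statements and has no monodromy. Dat needs the comparison only to
reach the Drinfeld tower. We work on that tower, so we use the comparison for
both.

The $\rho$-part $C$ of $\RG_c$ has $s$ non-zero cohomology groups, where $s$ is
the length of the cuspidal support of $JL(\rho)$. The problem is to prove that
inertia acts on $C$ through a monodromy operator $N$ with $N^{s-1}\neq0$. In
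\cite{D2} the existence of $N$ comes from finiteness theorems with integral
coefficients. Its order comes from Boyer's global theorems on the monodromy
filtration of the nearby cycles of Harris--Taylor varieties and on the
associated spectral sequence. To bring these into $D^b(G)$, Dat develops a
descent theory for perverse sheaves on fibred topoi
\cite[\S5.1 and Appendix]{D2}.

We replace all of this by the following argument. Let $U$ be the unipotent
radical of the standard parabolic subgroup with blocks of size $s$. The ratios
of the last $s$ coordinates on Drinfeld's space $\Omega$ define a map
\[
\Omega\longrightarrow(\mathbb G_m/\varpi^{\Z})^{s-1}
\]
which is invariant under a subgroup $Q=\Z^{s-1}\ltimes U$ of $G$. So the
cohomology of a power of a Tate curve acts on the restriction of $C$ to $Q$. The
$H^1$ of the $i$-th factor has a basis $\theta_i,\gamma_i$ with
$N\theta_i=\gamma_i$ and $N\gamma_i=0$. Hence
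\[
N^{s-1}(\theta_1\cdots\theta_{s-1})=(s-1)!\;\gamma_1\cdots\gamma_{s-1}.
\]
The product of the $\gamma_i$ is the fundamental class of the group $\Z^{s-1}$.
It acts non-trivially on the top cohomology of $C$, because this is a multiple
of a Speh representation, whose space of Shalika coinvariants under $U$ is a
line. Therefore $N^{s-1}\neq0$ on $C$. We carry out this computation in
\S\S\ref{kummer}--\ref{keyproof} with elements of inertia in place of $N$, so
that it also yields the existence of $N$.

Dat's second theorem follows by his own argument, which we recall in
\S\ref{purity}. The case of $\Omega$ itself is due to Ito \cite{It}.

\begin{theointro}[Dat]\label{B}
The weight-monodromy conjecture holds for the varieties uniformized by
Drinfeld's coverings of $\Omega$.
\end{theointro}

The plan of \S\ref{real}, which splits $C$ and identifies its endomorphisms with
triangular matrices, is Dat's. The extension groups in \S\ref{secext} were
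computed by Dat \cite{D1} and Orlik \cite{Or} for generalized Steinberg
representations, and by Dat \cite{D2} in general through the theory of types. We
give a direct proof. Logarithmic classes of ratios of linear forms are a
familiar tool on $\Omega$ \cite{IS}. The closest earlier work on the monodromy
known to us is that of de Shalit \cite{dS} and Grosse-Kl\"onne \cite{GK}, who
describe the $p$-adic operator, or its top power, analytically in the semistable
case. The Tate curve serves as a test object for monodromy in \cite{BGV}.
Uniqueness of the Shalika functional is due to M{\oe}glin and Waldspurger
\cite{MW} in characteristic zero; see also \cite[\S3]{LM}. As far as we know,
its use on the coverings is new.

Section \ref{ell} contains the representation theory and section \ref{towers}
recalls the complex. Section \ref{real} proves Theorem \ref{A} assuming one
proposition on inertia, which is established in section \ref{mono}. The appendix
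proves uniqueness of the Shalika functional in all characteristics.

\section{Elliptic representations and their parameters}\label{ell}

We write $\Mod(H)$ for the category of smooth representations of a group $H$,
and $D^b(H)$ for its bounded derived category. An index $\omega$ means that the
centre $K^\times$ of $G$ is required to act by the character $\omega$. Parabolic
induction, written $\times$, and Jacquet functors are normalized and refer to
block upper triangular subgroups. We use freely the geometric lemma, the
Bernstein centre and the second adjunction \cite{Re}.

\subsection{Classification}

\begin{nota}
Fix an irreducible representation $\rho$ of $D^\times$, with central character
$\omega$. There are a factorization $d=gs$ and a cuspidal representation $\tau$
of $GL_g(K)$ such that the cuspidal support of $JL(\rho)$ consists of the
\[
\tau_k=\tau\,|\det|^{k-\frac{s+1}2},\qquad 1\le k\le s .
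\]
Put $M=GL_g(K)^s$ and $S=\{1,\dots,s-1\}$. For an ordering $w=(w_1,\dots,w_s)$
of $\{1,\dots,s\}$, put $\tau_w=\tau_{w_1}\otimes\dots\otimes\tau_{w_s}$, and
let $I(w)$ be the set of $k\in S$ such that $k$ precedes $k+1$ in $w$.
\end{nota}

\begin{fact}[{\cite[\S2]{Ze}}]\label{zel}
The irreducible representations of $G$ with this cuspidal support are indexed by
the subsets $I\subseteq S$, in such a way that the Jacquet module of $\pi^I$
along $M$ is $\bigoplus_{I(w)=I}\tau_w$.
\end{fact}

Thus $\pi^\emptyset=JL(\rho)$, and $\pi^S$ is the \emph{Speh representation}.
Cut the segment $\tau_1,\dots,\tau_s$ after $\tau_k$ for each $k\in I$. Let
$\delta_1,\dots,\delta_r$ be the discrete series attached to the pieces, in
increasing order. The Langlands quotient of
$\delta_r\times\dots\times\delta_1$ embeds in
$\delta_1\times\dots\times\delta_r$, so it is $\pi^I$ by Frobenius reciprocity.
Its parameter is therefore $\bigoplus_i\sigma(\delta_i)$. Put
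\[
V_k=\sigma(\tau_k)\,|\cdot|^{\frac{d-1}2}
   =\sigma(\tau)\,|\cdot|^{k-1+\frac{d-s}2},
\]
where $|\cdot|$ sends arithmetic Frobenius elements to $q$. These are
irreducible representations of $W_K$ of dimension $g$. We have obtained:

\begin{fact}\label{param}
The Weil--Deligne representation of $\sigma(\pi^I)|\cdot|^{\frac{d-1}2}$ is
$V_1\oplus\dots\oplus V_s$, with a monodromy operator which maps $V_k$
isomorphically onto $V_{k+1}$ for $k\in S\setminus I$ and kills the other $V_k$.
\end{fact}

By Schur's lemma, this description determines it up to isomorphism.

\subsection{Extensions}\label{secext}

Here $\Ext$ is computed in $\Mod_\omega$, and $I\triangle J$ is the symmetric
difference.

\begin{prop}\label{ext}
Let $I,J\subseteq S$.
\begin{enumerate}
\item For $j\in S$ and $J'=J\triangle\{j\}$ there is a class
$\varepsilon_{J,j}\in\Ext^1(\pi^J,\pi^{J'})$, independent of $I$, with the
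following property. If $j\in I\triangle J$, composition with
$\varepsilon_{J,j}$ is a bijection
$\Ext^n(\pi^{J'},\pi^I)\to\Ext^{n+1}(\pi^J,\pi^I)$ for all $n\in\Z$.
\item The space $\Ext^*(\pi^J,\pi^I)$ is a line, placed in degree
$|I\triangle J|$.
\item If $\pi\in\Mod_\omega(G)$ is irreducible and is none of the $\pi^I$, then
$\Ext^*(\pi^J,\pi)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
i) Apply \ref{zel} to the segments $\tau_1,\dots,\tau_j$ and
$\tau_{j+1},\dots,\tau_s$. Let $\alpha$ and $\beta$ be the representations
indexed by $\{k\in J:k<j\}$ and $\{k\in J:k>j\}$. By the geometric lemma, each
of $\alpha\times\beta$ and $\beta\times\alpha$ has length two, with constituents
$\pi^J$ and $\pi^{J'}$. By the second adjunction,
\[
\Ext^*(\alpha\times\beta,\pi^I)=\Ext^*(\beta\otimes\alpha,r(\pi^I)),
\]
where $r$ is the Jacquet functor of type $((s-j)g,jg)$. If this is non-zero, a
comparison of cuspidal supports shows that some $w$ with $I(w)=I$ begins with
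the numbers $j+1,\dots,s$ in some order. Then $j\notin I$. In the same way,
$\Ext^*(\beta\times\alpha,\pi^I)\neq0$ implies $j\in I$.

Put $X=\alpha\times\beta$ if $j\notin J$, and $X=\beta\times\alpha$ if $j\in J$.
Then $\Ext^*(X,\pi^I)=0$ whenever $j\in I\triangle J$. In particular $\pi^{J'}$
is not a quotient of $X$. So there is an exact sequence
$0\to\pi^{J'}\to X\to\pi^J\to0$, and its class has the required property.

ii) By i), $\Ext^{n+|I\triangle J|}(\pi^J,\pi^I)\simeq\Ext^n(\pi^I,\pi^I)$ for
all $n\in\Z$. Let $m$ be the largest $n$ for which the right side is non-zero.
It exists because $\pi^I$ has finite projective dimension \cite[II.3]{SS2}. We
must show that $m=0$.

We have $\Ext^{m+s}(\pi^J,\pi^I)=0$ for all $J$, and
$\Ext^{m+s-1}(\pi^{S\setminus I},\pi^I)\neq0$. Embed $\pi^{S\setminus I}$ in
some $X=\tau_{w_1}\times\dots\times\tau_{w_s}$. The long exact sequence gives
$\Ext^{m+s-1}(X,\pi^I)\neq0$. By the second adjunction, $\tau_w$ has projective
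dimension at least $m+s-1$ in $\Mod_\omega(M)$. But this dimension is at most
$s-1$. Indeed the cuspidal representation $\tau_w$ is projective once the
character of the centre $Z(M)$ is fixed, and $Z(M)/K^\times$ is the product of
$\Z^{s-1}$ and a compact group. Hence $m=0$.

iii) The Bernstein centre acts on $\pi^J$ and $\pi$ by different characters.
\end{proof}

\subsection{The Shalika functional}\label{secsh}

Write the matrices of $G$ as $g\times g$ arrays of blocks of size $s\times s$.
Let $U$ be the group of block upper unitriangular matrices. Fix a non-trivial
smooth character $\psi_0:K\to E^\times$, and define a character of $U$ by
\[
\psi(u)=\psi_0(\tr u_{1,2}+\dots+\tr u_{g-1,g}).
\]
Let $Y\simeq\Z^{s-1}$ be the group of matrices $\diag(y,\dots,y)$ with
$y=\diag(\varpi^{\nu_1},\dots,\varpi^{\nu_{s-1}},1)$. It normalizes $U$ and
fixes $\psi$. Put $Q=Y\ltimes U$, a closed subgroup of $G$ which meets the
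centre trivially. We regard the exponents $\nu_i$ as elements of
$\Hom(Q,\Z)\subset\Ext^1_Q(E,E)$.

\begin{fact}\label{shalika}
The space of coinvariants $(\pi^S)_{U,\psi}$ has dimension one.
\end{fact}

The proof is in the appendix. Let $\chi$ be the character by which $Q$ acts on
this line, and let $\lambda:\pi^S\to\chi$ be the projection.

\begin{coro}\label{eta}
The space $\Ext^{s-1}_Q(\pi^S,\chi)$ is a line, spanned by
$\eta=\lambda\cup\nu_1\cup\dots\cup\nu_{s-1}$.
\end{coro}

\begin{proof}
The functor $X\mapsto X_{U,\psi}$ from $\Mod(Q)$ to $\Mod(Y)$ is exact. Its
right adjoint lets $U$ act by $\psi$ and is also exact. Hence
$\Ext^*_Q(\pi^S,\chi)=\Ext^*_Y(\chi,\chi)$, which is the exterior algebra on the
$\nu_i$.
\end{proof}

\section{The two towers}\label{towers}

\subsection{The complex $\RG_c$}

Let $\Omega\subset\mathbb P^{d-1}_K$ be the complement of the $K$-rational
hyperplanes, with the action of $G$ on column vectors $z=(z_1,\dots,z_d)$. Let
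$(\MC_n)_n$ be the Drinfeld tower over a completed algebraic closure of $K$,
with the actions normalized as in \cite[\S3.1]{D2}. We use the following
features of its definition.
\begin{itemize}
\item The groups $G$, $D^\times$ and $W_K$ act on each $\MC_n$. The actions
commute, and $G\times D^\times$ acts through its quotient $GD$ by the diagonal
$K^\times$.
\item There are compatible period maps $\xi_n:\MC_n\to\Omega$, equivariant under
$G$ and invariant under $D^\times\times W_K$.
\item The space $\MC_n$ is a disjoint union of open subspaces indexed by a
height. The group $D^\times/\OC_D^\times$ permutes them simply transitively.
\end{itemize}

Let $H$ be a closed subgroup of $G$; only $H=G$ and $H=Q$ will occur. Consider
inverse systems $\FC=(\FC_m)$ of \'etale sheaves of $\Z/l^m$-modules on
$\Omega$, with an $H$-equivariant structure which is smooth in Berkovich's sense
\cite[B.1.4]{D1} and trivial on $H\cap K^\times$. Put
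\[
\Gamma_H(\FC)=E\otimes_{\Z_l}\varinjlim_{n,Z,H_0}\ \varprojlim_m\
\Gamma_Z(\MC_n,\xi_n^*\FC_m)^{H_0}.
\]
Here $Z$ runs over the compact subsets of $\MC_n$, and $H_0$ over the open
pro-$p$ subgroups of $H$ which stabilize $Z$. This is a smooth representation of
$H\times D^\times$, with a commuting action of $W_K$ regarded as an abstract
group. Writing $\Z_l$ for the constant system $(\Z/l^m)$, the complex of
Theorem \ref{A} is $\RG_c=\RG_G(\Z_l)$.

\begin{fact}[{Berkovich; see \cite[Prop.~B.2.5]{D1}}]\label{berk}
For every $H$, forgetting the equivariant structure identifies the cohomology of
$\RG_H(\Z_l)$ with $H^*_c=\varinjlim_nH^*_c(\MC_n,E)$. In particular, the
natural map from the restriction of $\RG_c$ to $\RG_H(\Z_l)$ is an isomorphism.
\end{fact}

Let us recall why $H$ plays no role. One may replace the $\Gamma_Z$ by the
functors $\Gamma_c(X,-)$, where $X$ runs over the open subsets of $\MC_n$ which
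are differences of two compact analytic domains. The groups $H^*_c(X,\Z/l^m)$
are finite. A small enough $H_0$ acts trivially on them for $m=1$, and then for
all $m$, since taking $H_0$-invariants is exact on smooth $\Z/l^m$-modules. So
the cohomology is $E\otimes\varinjlim_{n,X}\varprojlim_mH^*_c(X,\Z/l^m)$ for
every $H$. For the same reason, our condition on $H\cap K^\times$ does not
change the complex.

Let $R$ be a finite free $\Z_l$-module with a smooth action of $Q$ and a
commuting continuous action of the Galois group of $K$. It defines a system of
sheaves $(R/l^m)$ on $\Omega$, which becomes constant on $\MC_n$. Thus
$\Gamma_Q(\FC\otimes R)=\Gamma_Q(\FC)\otimes R$. The functor $-\otimes R$ is
exact and preserves injectives, so
\begin{equation}\label{proj}
\RG_Q(R)=\RG_c\otimes R ,
\end{equation}
compatibly with morphisms and short exact sequences of such modules.

The complex of the Lubin--Tate tower is defined in the same way from its own
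period map \cite[\S3.3]{D2}. We need only the following comparison.

\begin{theo}[Faltings, Fargues, Genestier--Lafforgue \cite{Fa,FGL}]
\label{faltings}
The complexes of the two towers are isomorphic in $D^b(GD\times W_K)$, where
$W_K$ has the discrete topology.
\end{theo}

\subsection{Decomposition under $D^\times$}

For a representation $X$ of $GD$, the coinvariants
$X[\rho]=(X\otimes\rho)_{D^\times}$ form an object of $\Mod_\omega(G)$. Let
$C_\rho$ be the value at $\RG_c$ of the left derived functor. It can be computed
with any resolution whose terms are projective over $D^\times$. Its formation
therefore commutes with restriction to $Q$ and with $-\otimes R$. The
decomposition by height shows that $H^n_c$ is compactly induced from
$\OC_D^\times$, hence projective over $D^\times$. So $H^n(C_\rho)=H^n_c[\rho]$.

\begin{lemma}\label{decomp}
Let $\pi$ be an irreducible representation of $G$ with central character
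$\omega$. As representations of $D^\times\times W_K$,
\[
\Hom_{D^b(G)}(\RG_c,\pi[n])\simeq
\prod_\rho\ \rho\otimes\Hom_{D^b_\omega(G)}(C_\rho,\pi[n]),
\]
where $\rho$ runs over the irreducible representations with central character
$\omega$.
\end{lemma}

\begin{proof}
Resolve $\RG_c$ by a complex $P$ of sums of representations of $GD\times W_K$
compactly induced from compact open subgroups of $GD$. Its terms are projective
over $GD$, over $G$ and over $D^\times$. The terms of $P[\rho]$ are projective
in $\Mod_\omega(G)$, because $X\mapsto X[\rho]$ has the exact right adjoint
$-\otimes\rho^\vee$. As $D^\times/K^\times$ is compact, the largest quotient of
$P$ on which the centre of $G$ acts by $\omega$ is
$\bigoplus_\rho P[\rho]\otimes\rho^\vee$. Hence
$\Hom_G(P,\pi)=\prod_\rho\rho\otimes\Hom_G(P[\rho],\pi)$. Take cohomology.
\end{proof}

\section{Realization of the correspondences}\label{real}

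We fix $\rho$, keep the notation of \S\ref{ell}, and write $C=C_\rho$.

\subsection{The cohomology groups, after Boyer}

For $1\le k\le s$, put $\pi_k=\pi^{\{1,\dots,k-1\}}$ and $n_k=d-2+k$. Thus
$\pi_1=JL(\rho)$, and $\pi_s$ is the Speh representation.

\begin{theo}[Boyer \cite{Bo1,Bo2}]\label{boyer}
As representations of $G\times W_K$, we have
$H^{n_k}_c[\rho]\simeq\pi_k\otimes V_k^\vee$ for $1\le k\le s$. In all other
degrees $H^n_c[\rho]=0$.
\end{theo}

The normalization is that of \cite[\S4.1]{D2}. Boyer proves the theorem for the
Lubin--Tate tower, and \ref{faltings} transfers it to the Drinfeld tower.

\subsection{Splitting and endomorphisms}\label{split}

For $j<k$, the space $\Ext^*(\pi_k,\pi_j)$ is a line in degree $k-j$, by
\ref{ext}~ii). In particular $\Ext^{k-j+1}(\pi_k,\pi_j)=0$. By induction, the
truncation triangles of $C$ therefore split in $D^b_\omega(G)$. Choose an
isomorphism
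\[
C\simeq\bigoplus_{k=1}^s\pi_k[-n_k]\otimes V_k^\vee
\quad\text{in } D^b_\omega(G)
\]
which induces those of \ref{boyer}. Let $\iota_k$ be the inclusion of the $k$-th
summand.

For $k\in S$, regard $\varepsilon_{\{1,\dots,k\},k}$ as a morphism
$\varepsilon_k:\pi_{k+1}[-n_{k+1}]\to\pi_k[-n_k]$. By \ref{ext}~i), the
composite $\varepsilon_j\cdots\varepsilon_{k-1}$ spans
$\Ext^{k-j}(\pi_k,\pi_j)$. Hence
\[
\End_{D^b_\omega(G)}(C)=\bigoplus_{j\le k}
\varepsilon_j\cdots\varepsilon_{k-1}\otimes\Hom_E(V_k^\vee,V_j^\vee).
\]
This identifies $\End(C)$ with the algebra $\AC$ of block upper triangular
endomorphisms of $V_1^\vee\oplus\dots\oplus V_s^\vee$. We grade $\AC$ by giving
the block $(j,k)$ the degree $k-j$.

\subsection{The action of $W_K$}

The action of $W_K$ on $C$ is a homomorphism of abstract groups
$a:W_K\to\AC^\times$, whose diagonal blocks are the representations $V_k^\vee$.
Let $I_\rho$ be their common kernel in $I_K$. It is open in $I_K$ and normal in
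$W_K$. For $x\in I_\rho$ the matrix $a(x)$ is unipotent, and we write
$m_k(x):V_{k+1}^\vee\to V_k^\vee$ for its block $(k,k+1)$.

Choose a generator $e_0$ of $\Z_l(1)$. The action of inertia on the $l$-power
roots of $\varpi$ then defines a surjection $t:I_K\to\Z_l$. The following
proposition is proved in \S\ref{mono}.

\begin{prop}\label{key}
For every $k\in S$ there is a linear isomorphism $N_k:V_{k+1}^\vee\to V_k^\vee$
such that $m_k(x)=t(x)N_k$ for all $x\in I_\rho$.
\end{prop}

Let $N\in\AC$ be the element of degree one with blocks $N_k$, and let
$\phi\in W_K$ be an arithmetic Frobenius element.

\begin{coro}\label{weil}
For a suitable splitting of $C$ we have
\[
a(\phi^nx)=a_0(\phi^nx)\exp(t(x)N)\qquad(n\in\Z,\ x\in I_K),
\]
where $a_0$ is the block diagonal representation $\bigoplus_kV_k^\vee$.
\end{coro}

\begin{proof}
Choose $e\geq1$ such that $F=\phi^e$ is central in $W_K/I_\rho$, and put
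$r=q^e$. Then $F$ acts on $V_k^\vee$ by a scalar $cr^{-k}$, with $c$ independent
of $k$. These scalars are distinct. After changing the splitting by a block
unitriangular matrix, we may thus assume that $a(F)$ is block diagonal. This
does not change the $m_k$. Conjugation by $a(F)$ now multiplies elements of
degree $b$ by $r^b$.

We first show that $a$ is trivial on the pro-$p$ group $P$, the intersection of
$I_\rho$ with wild inertia. Suppose not, and let $b\geq1$ be the least degree
which occurs in some $a(x)-1$ with $x\in P$. The component of degree $b$ is then
a non-zero homomorphism $h:P\to(\AC,+)$ with $h(FxF^{-1})=r^bh(x)$. So $h$
vanishes on the image of the map
\[
L:P\to P,\qquad L(x)=FxF^{-1}x^{-r^b}.
\]
But $L$ is surjective. By compactness it suffices to see that $L$ is injective
on the quotient of $P$ by any $F$-stable open normal subgroup. In such a finite
$p$-group, $L(xz)=FzF^{-1}L(x)$ for every central $z$ with $z^p=1$. Injectivity
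follows by induction on the order, on dividing by the subgroup of these $z$.
This is a contradiction.

On tame inertia, conjugation by $F$ is the $r$-th power. Hence
$a(F)\log a(x)\,a(F)^{-1}=r\log a(x)$ for $x\in I_\rho$. So $\log a(x)$ is
homogeneous of degree one, and it equals $t(x)N$ by \ref{key}. Conjugating by
$w\in W_K$ gives $a(w)Na(w)^{-1}=|w|N$. It follows that
$\phi^nx\mapsto a(\phi^nx)\exp(-t(x)N)$ is a representation of $W_K/I_\rho$. It
commutes with its value $a(F)$ at $F$. It is therefore block diagonal, and equal
to $a_0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

By \ref{faltings} it is enough to treat the Drinfeld tower. By \ref{boyer} and
\ref{ext}~iii), the factor indexed by $\rho$ in \ref{decomp} vanishes unless
$\rho=LJ(\pi)$. This settles the case where $\pi$ is not elliptic. It remains to
compute, for $I\subseteq S$, the representation of $W_K$ on
\[
\HC_I=\bigoplus_n\Hom_{D^b_\omega(G)}(C,\pi^I[n])
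=\bigoplus_{k=1}^s\Ext^*(\pi_k,\pi^I)\otimes V_k .
\]
An element $w$ acts by composition with $a(w)^{-1}$. By \ref{ext}~ii) and
\ref{weil}, this is the continuous representation attached to a Weil--Deligne
representation with underlying space $\bigoplus_kV_k$. Its monodromy is
composition with $-N$. Up to sign, it maps the $k$-th summand to the next one by
the tensor product of the isomorphism $N_k^\vee$ and the map
\[
\Ext^*(\pi_k,\pi^I)\longrightarrow\Ext^{*+1}(\pi_{k+1},\pi^I),
\qquad u\mapsto u\,\varepsilon_k .
\]
If $k\notin I$, this map is bijective by \ref{ext}~i). If $k\in I$, it is zero,
because the line $\Ext^*(\pi_{k+1},\pi^I)$ then lies one degree below the line
$\Ext^*(\pi_k,\pi^I)$. By \ref{param}, we conclude that
$\HC_I\simeq\sigma(\pi^I)|\cdot|^{\frac{d-1}2}$. \qed

\begin{rema}\label{degrees}
The summand $V_k$ of $\HC_I$ lies in degree
$|I\triangle\{1,\dots,k-1\}|-n_k$, which has the parity of $|I|+d-1$. This
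accounts for the sign $(-1)^{|I|}$ which $LJ(\pi^I)$ carries when it is defined
on Grothendieck groups, as in \cite{D2}.
\end{rema}

\section{Monodromy and Tate curves}\label{mono}

We first prove Proposition \ref{key}, for which we may assume $s\geq2$. We
restrict $C$ to the group $Q$ of \S\ref{secsh} and compute in the graded algebra
$\bigoplus_n\Hom_{D^b(Q)}(C,C[n])$. For $x\in I_K$ we write simply $x$ for the
image of $a(x)$ in this algebra.

\subsection{Kummer classes}\label{kummer}

For $i\in S$, the function $f_i=z_{d-s+i}/z_d$ is invertible on $\Omega$. It is
invariant under $U$, and $Y$ multiplies it by powers of $\varpi$. The group
$L_i=\varpi^\Z f_i^\Z\simeq\Z^2$ is thus a $Q$-module. It is an extension of
$\Z$ by $\varpi^\Z$, with class $\pm\nu_i$. Tensoring this extension with $C$
gives a morphism
\[
\gamma_i=\pm\id_C\otimes\nu_i:\ C\to C[1],
\]
which commutes with the action of $W_K$.

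\begin{lemma}\label{theta}
There is a morphism $\theta_i:C\to C[1]$ in $D^b(Q)$ such that
\[
\theta_i\,x=x\,(\theta_i+t(x)\gamma_i)\qquad\text{for all }x\in I_K .
\]
\end{lemma}

\begin{proof}
Let $T$ be the $l$-adic Tate module of the curve $\mathbb G_m/\varpi^\Z$. It has
a basis $e_0,e_1$, where $e_1$ is a compatible system of $l$-power roots of
$\varpi$. Inertia acts by $xe_0=e_0$ and $xe_1=e_1+t(x)e_0$. The sheaf on
$\Omega$ defined by $T/l^m$ is the $l^m$-torsion of the \'etale sheaf
$\OC_\Omega^\times/\varpi^\Z$.

Regard $L_i$ as a constant subsheaf of $\OC_\Omega^\times$, and let $\FC_m$ be
the $l^m$-torsion of $\OC_\Omega^\times/L_i$. With the $l$-th power maps, these
sheaves form a $Q$-equivariant system $\FC$. The equivariant structure is
smooth, since $\FC$ is the pullback by $f_i$ of the analogous system on
$\mathbb G_m$, on which the open subgroup $U$ of $Q$ acts trivially.

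The sheaf $\OC_\Omega^\times$ is $l$-divisible. So the $l^m$-th power induces a
surjection $\FC_m\to L_i/l^m$ with kernel $\mu_{l^m}$. We obtain a commutative
diagram of $Q$-equivariant systems with exact rows
\[
\begin{array}{ccccccccc}
0&\to&T&\to&\FC&\to&\Z_l&\to&0\\
 &&\downarrow&&\downarrow&&\|\\
0&\to&\Z_l&\to&L_i\otimes\Z_l&\to&\Z_l&\to&0,
\end{array}
\]
in which the left arrow sends $e_0$ to $0$ and $e_1$ to $1$.

Apply $\RG_Q$, and then the derived functor of $X\mapsto X[\rho]$. By \ref{berk}
and \eqref{proj}, the top row gives a morphism $\Theta:C\to C\otimes T[1]$ in
$D^b(Q)$ which commutes with $W_K$. By the diagram, its component along $e_1$ is
$\gamma_i$. Write $\Theta=\theta_i\otimes e_0+\gamma_i\otimes e_1$. The
component along $e_0$ of the identity $\Theta\,x=(x\otimes x)\,\Theta$ is the
formula of the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{keyproof}

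Compose the projection of $C$ onto its top cohomology with the Shalika
functional $\lambda$. This gives a morphism
\[
\mu:\ C\longrightarrow\pi_s[-n_s]\otimes V_s^\vee
\longrightarrow\chi[-n_s]\otimes V_s^\vee
\]
in $D^b(Q)$, which satisfies $\mu\,x=\mu$ for $x\in I_\rho$. For $y\in E$ put
\[
\Pi(y)=\mu\,(\theta_1+y\gamma_1)\cdots(\theta_{s-1}+y\gamma_{s-1}).
\]
This is a polynomial in $y$ of degree at most $s-1$, and the coefficient of
$y^{s-1}$ is $\mu\gamma_1\cdots\gamma_{s-1}$. By \ref{theta},
\[
\Pi(y)\,x=\Pi(y+t(x))\qquad(x\in I_\rho).
\]
So composition with $x-1$ is the finite difference of step $t(x)$. Taking $s-1$
differences, we find for all $x_1,\dots,x_{s-1}\in I_\rho$
\begin{equation}\label{diff}
\Pi(0)\,(x_1-1)\cdots(x_{s-1}-1)
=(s-1)!\ t(x_1)\cdots t(x_{s-1})\ \mu\,\gamma_1\cdots\gamma_{s-1}.
\end{equation}

Compose both sides with $\iota_s$. On the right,
$\mu\gamma_1\cdots\gamma_{s-1}\iota_s=\pm\eta\otimes\id$, where $\eta$ is the
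class of \ref{eta}. On the left, the $x_k-1$ are strictly upper triangular
$s\times s$ block matrices, so
\[
(x_1-1)\cdots(x_{s-1}-1)\,\iota_s=
\iota_1\circ\bigl(\varepsilon_1\cdots\varepsilon_{s-1}\otimes
m_1(x_1)\cdots m_{s-1}(x_{s-1})\bigr).
\]
The morphism $\Pi(0)\,\iota_1\circ(\varepsilon_1\cdots\varepsilon_{s-1}\otimes\id)$
lies in $\Ext^{s-1}_Q(\pi_s,\chi)\otimes\Hom_E(V_1^\vee,V_s^\vee)$. By \ref{eta}
it equals $\eta\otimes B$ for some linear map $B$, which does not depend on the
$x_k$. Since $\eta\neq0$, equation \eqref{diff} becomes
\begin{equation}\label{matrix}
B\;m_1(x_1)\cdots m_{s-1}(x_{s-1})
=\pm(s-1)!\ t(x_1)\cdots t(x_{s-1})\ \id_{V_s^\vee},
\end{equation}
with a sign independent of the $x_k$.

As $I_\rho$ is open in $I_K$, it contains an element $x_0$ with $t(x_0)\neq0$.
Take all the $x_k$ equal to $x_0$. The factors on the left of \eqref{matrix} are
maps between spaces of dimension $g$, so $B$ and all the $m_k(x_0)$ are
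invertible. Now replace the $k$-th variable alone by an arbitrary $x\in I_\rho$.
Cancelling the invertible factors gives $m_k(x)=t(x)\,m_k(x_0)/t(x_0)$. This
proves Proposition \ref{key}, and completes the proof of Theorem \ref{A}. \qed

\subsection{Uniformization and purity}\label{purity}

We recall how Theorem \ref{B} follows, after \cite[\S5.2]{D2}. Let
$\Lambda\subset G$ be a discrete, cocompact and torsion-free subgroup. It meets
the centre in a cocompact subgroup, and $\MC_n/\Lambda$ comes from a proper
smooth variety $X$ over $K$. By the Hochschild--Serre isomorphism
\cite[Prop.~B.3.1]{D1} and Shapiro's lemma,
\[
H^j(X_{\overline K},E)^\vee\simeq
\Hom_{D^b(G)}\bigl(\RG_c(\MC_n,E),\ C^\infty(\Lambda\backslash G)[-j]\bigr).
\]
The complex $\RG_c(\MC_n,E)$ is the direct summand of $\RG_c$ fixed by a compact
open subgroup of $D^\times$. The representation $C^\infty(\Lambda\backslash G)$
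is admissible. It is the sum, and also the product in $\Mod(G)$, of irreducible
representations which have central characters of finite order and become
unitarizable under an isomorphism $E\simeq\mathbb C$. By Tadi\'c's
classification \cite{Ta}, $\pi^I$ can be unitarizable only if $I=\emptyset$ or
$I=S$.

By \ref{decomp}, $H^j(X_{\overline K},E)$ is therefore a sum of duals of the
parts of degree $-j$ of spaces $\HC_\emptyset$ and $\HC_S$, for various $\rho$
with $\omega$ of finite order. For such $\rho$ the representation $\sigma(\tau)$
has finite image, so $V_k^\vee$ is pure of weight $d-s+2k-2$. Now use
\ref{degrees}. For $I=S$, the summand $V_k^\vee$ contributes to
$j=d-s+2k-2$, which is its weight. For $I=\emptyset$, all the $V_k^\vee$
contribute to $j=d-1$. Their weights are symmetric about $d-1$, and the
monodromy maps each $V_{k+1}^\vee$ isomorphically onto $V_k^\vee$. In both cases
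the monodromy filtration is the weight filtration shifted by $j$. \qed

\appendix
\section{Uniqueness of the Shalika functional}

We prove Fact \ref{shalika} by induction on $s$, the case $s=0$ being trivial.
The method is the root exchange of Ginzburg, Rallis and Soudry \cite{GRS}. It
rests on the following form of the Stone--von Neumann theorem. Suppose that two
copies $X,X'$ of $K$ act smoothly on a space $V$, and that the commutator of
$x\in X$ and $x'\in X'$ acts by $\psi_0(xx')$. Then
$V\simeq C_c^\infty(X')\otimes V_X$ as a representation of $X'$, and hence
$V_{X'}\simeq V_X$.

Index the basis of $K^d$ by the pairs $(b,i)$, where $1\le b\le g$ is the number
of the block and $1\le i\le s$. Put $c_b=(b,s)$. Let $O$ be the set of the other
indices, and write $|o|=b$ for $o=(b,i)\in O$. Consider functions
$m:O\to\{1,\dots,g\}$ such that
\begin{equation}\label{adm}
|o|<|o'|\Rightarrow m(o)\le m(o'),\qquad
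m(o')-m(o)\geq2\Rightarrow|o'|-|o|\geq2 .
\end{equation}
To such a function attach the relation
\begin{align*}
o\prec o'&\iff|o|<|o'|, & c_b\prec c_{b'}&\iff b<b',\\
c_b\prec o&\iff b<m(o), & o\prec c_b&\iff m(o)<b .
\end{align*}
By \eqref{adm} this is a strict partial order, and no index lies between $(b,i)$
and $(b+1,i)$. So the matrices $1+v$, with $v$ supported on the pairs related by
$\prec$, form a group $U_m$, and
\[
\psi(u)=\psi_0\Bigl(\sum_{b<g,\ i}u_{(b,i),(b+1,i)}\Bigr)
\]
is a character of $U_m$. For $m(o)=|o|$ we recover the pair $(U,\psi)$ of
\S\ref{secsh}.

Pass from this function to the constant function $1$ as follows. For
$n=g,g-1,\dots,2$ in turn, lower the values equal to $n$ to $n-1$, one at a time
and in order of non-decreasing $|o|$. This order preserves the first condition
in \eqref{adm}. The second also persists: during stage $n$, the inequality
$m(o')-m(o)\geq2$ forces $m(o)\le n-2$, so $m(o)=|o|$, while $m(o')\le|o'|$.

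Suppose that $m'$ is obtained from $m$ by lowering $m(o)$ from $n$ to $n-1$. Put
$U'=U_m\cap U_{m'}$. Then $U_m=X\ltimes U'$ and $U_{m'}=X'\ltimes U'$, where $X$
and $X'$ are the root groups in positions $(c_{n-1},o)$ and $(o,c_n)$. The
character $\psi$ is trivial on both. Their commutator is the root group in
position $(c_{n-1},c_n)$, which lies in $U'$ and on which $\psi$ is $\psi_0$.
The statement recalled above, applied to $V=(\pi^S)_{U',\psi}$, gives
$(\pi^S)_{U_m,\psi}\simeq(\pi^S)_{U_{m'},\psi}$.

We may therefore take $m=1$. Reorder the basis as $O,c_1,\dots,c_g$. Then $U_m$
is the semidirect product of two groups. The first is the group $U$ attached to
$(g,s-1)$, inside $GL_{d-g}(K)$. The second consists of the upper unitriangular
matrices whose off-diagonal entries lie in the last $g-1$ columns. Up to a
twist, the $\psi$-coinvariants of $\pi^S$ under the second group are the
representation $(\Phi^-)^{g-1}\pi^S$ of the mirabolic subgroup of
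$GL_{d-g+1}(K)$, in the notation of \cite[\S3]{BZ}.

By \cite[Thm.~3.5]{Ze}, the derivatives of $\pi^S$ of order greater than $g$
vanish, and the derivative of order $g$ is the Speh representation of the
segment $\tau_1,\dots,\tau_{s-1}$. The Bernstein--Zelevinsky filtration of
$(\Phi^-)^{g-1}\pi^S$ thus has a single step, whose restriction to $GL_{d-g}(K)$
is a twist of this smaller Speh representation. The induction hypothesis
finishes the proof. \qed

\end{document}
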